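# Sample-Optimal Interactive Proofs for Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many random examples a verifier needs in doubly-efficient proof systems for agnostic learning under the uniform distribution.

- The $t$ largest Fourier characters of a Boolean function can be learned up to error $\varepsilon$ by a two-message protocol whose verifier uses $O(\log(1/\delta)/\varepsilon)$ random examples, where $\delta$ is the failure probability. The previous bound, due to Gur et al. (STOC 2024), was $\mathrm{poly}(t,1/\varepsilon,\log(1/\delta))$. Both the number of examples and the number of messages are optimal.
- The same sample bound holds for *every* class that is closed under restrictions and has an efficient proper agnostic learner with membership queries. The learner may be adaptive, and nothing is assumed about its queries.
- For $k$-juntas, this reduces the number of examples from $2^k\mathrm{poly}(k/\varepsilon)$ to the optimal $O(1/\varepsilon)$. For $\mathsf{AC}^0[2]$, we reduce it from quasi-polynomial to $\mathrm{polylog}(n/\varepsilon)/\varepsilon$.

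We also show that, relative to an oracle, the general theorem is false without closure under restrictions.

## 1 Introduction

How much data does it take to check the work of a learner? Goldwasser, Rothblum, Shafer and Yehudayoff [GRSY21] introduced *PAC-verification* to study this question. In the setting considered here, an untrusted prover has membership queries to an arbitrary function $f:\{0,1\}^n\to\{\pm1\}$. The verifier sees only examples $(x,f(x))$ with $x$ uniform. It must either reject or output a hypothesis with error at most $\mathrm{opt}(f,\mathcal C)+\varepsilon$, where $\mathrm{opt}(f,\mathcal C)$ is the distance from $f$ to a class $\mathcal C$. The protocol is *doubly efficient* if the verifier and the honest prover are both efficient.

If one of the two parties may be inefficient, then $O(1/\varepsilon)$ examples are known to suffice. Either the verifier performs an exhaustive search over $\mathcal C$ [GRSY21], or it delegates that search to an unbounded prover, as shown by Gur, Jahanara, Khodabandeh, Rajgopal, Salamatian and Shinkar [GJK+24]. The doubly-efficient protocols in these papers use many more examples. They also rely on non-adaptive query patterns in which an example can be hidden. We show that, for a wide range of problems, double efficiency costs no additional examples.

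### 1.1 Our Results

#### 1.1.1 Learning Heavy Fourier Characters

A set $\Lambda\subseteq\mathbb F_2^n$ is *$\varepsilon$-top* for $f$ if $|\hat f(\alpha)|\le|\hat f(\alpha')|+\varepsilon$ whenever $\alpha\notin\Lambda$ and $\alpha'\in\Lambda$. The interactive Goldreich–Levin protocol of [GRSY21] uses a number of examples that grows with $n$. The main protocol of [GJK+24, Theorem 1.1] finds an $\varepsilon$-top set of size $t$ with $\mathrm{poly}(t/\varepsilon)$ examples and three messages. We obtain the tight bound.

**Theorem 1.1 (Optimal interactive Goldreich–Levin).** *There is a two-message protocol that outputs an $\varepsilon$-top set of size $t$, with failure probability $\delta$, in which the verifier uses*
$$\left\lceil \frac{32}{\varepsilon}\ln\frac4\delta\right\rceil$$
*random examples. Both parties run in time $\mathrm{poly}(n,t,1/\varepsilon,\log(1/\delta))$.*

For every $t\le2^{n-1}$ and large $n$, $\Omega(\log(1/\delta)/\varepsilon)$ examples are necessary, even with unlimited time and communication (Proposition 7.1). An efficient protocol with one message needs $\Omega(n)$ examples (Proposition 7.2).

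#### 1.1.2 Verifying Adaptive Learners

The authors of [GJK+24] ask how general query-to-sample reductions can be, and whether they can handle adaptive queries. We give a reduction that uses the learner as a black box. A class is *closed under restrictions* if fixing an initial segment of the variables of a member gives another member. A learner or protocol is *proper* if its hypothesis belongs to the class.

**Theorem 1.2 (Learning is equivalent to verification).** *For a class $\mathcal C$ closed under restrictions, the following are equivalent.*

1. *$\mathcal C$ has a proper agnostic learner with membership queries that runs in time $\mathrm{poly}(n,1/\varepsilon)$.*
2. *$\mathcal C$ has a proper PAC-verification protocol in which both parties run in time $\mathrm{poly}(n,1/\varepsilon,\log(1/\delta))$ and the verifier uses $O(\log(1/\delta)/\varepsilon)$ random examples.*

The sample bound is optimal for every class that contains the two constant functions. The full result, Theorem 5.1, needs less than proper learning. It suffices that $\mathcal C$ is *weakly* learnable using a restriction-closed class $\mathcal H$ that is itself weakly learnable.

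It is natural to hope that the closure hypothesis can be dropped. Our proof relativizes, and no relativizing proof can drop it.

**Theorem 1.3 (A barrier without closure).** *Relative to some oracle, there is a class with a polynomial-time proper agnostic learner, whose queries are non-adaptive and individually uniform, that has the following property. No pair of machines running in time $2^{n/10}$ PAC-verifies the class from random examples with $\varepsilon=\delta=1/10$, even improperly.*

#### 1.1.3 Learning Juntas, Decision Trees and Quadratics

**Corollary 1.4.** *The following classes are PAC-verifiable with $O(\log(1/\delta)/\varepsilon)$ random examples. The running times omit a factor of $\mathrm{polylog}(1/\delta)$.*

1. *$k$-juntas, with two messages, in time $\mathrm{poly}(n,2^k,1/\varepsilon)$. The output can be made a $k$-junta in additional verifier time $\mathrm{poly}(n)(2^k/\varepsilon)^{O(k)}$.*
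2. *Decision trees with $s$ leaves, with two messages, in time $\mathrm{poly}(n,s,1/\varepsilon)$.*
3. *Quadratic polynomials over $\mathbb F_2$, in time $\mathrm{poly}(n,1/\varepsilon)$.*

For comparison, the junta verifier of [GJK+24, Theorem 1.3] uses $2^k\mathrm{poly}(k/\varepsilon)$ examples.

#### 1.1.4 Learning $\mathsf{AC}^0[2]$ Circuits

**Theorem 1.5.** *Fix a depth and a polynomial size bound for $\mathsf{AC}^0[2]$. There is a three-message protocol that outputs a hypothesis with error at most $\kappa\cdot\mathrm{opt}+\varepsilon$, where $\kappa=\mathrm{polylog}(n/\varepsilon)$. The verifier uses $O(\kappa\log(1/\delta)/\varepsilon)$ random examples, and both parties run in time $2^{\mathrm{polylog}(n/\varepsilon)}\mathrm{polylog}(1/\delta)$.*

The protocol of [GJK+24, Theorem 1.2] also has a polylogarithmic approximation factor, but it uses quasi-polynomially many examples. Both protocols inherit this factor from [CIKK17], and we do not improve it.

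### 1.2 Technical Overview

Our two main protocols certify a *model* of $f$. This is an explicit function $h:\{0,1\}^n\to[-1,1]$ such that $f-h$ is almost uncorrelated with every member of $\mathcal C$. The honest prover finds a model by boosting. Once the verifier trusts $h$, it can run any query algorithm on $h$ without further examples.

**Proof outline of Theorem 1.1.** The reduction in [GJK+24] must catch a single false answer in a set of queries, so its sample complexity grows with the size of that set. We use a test that tolerates an $O(\varepsilon)$ fraction of false answers. The prover labels many small random affine subspaces, and the verifier checks that $f-h$ has no large Fourier coefficient on a typical one. Every character restricts to a character, up to sign. A large global coefficient therefore remains visible unless a fraction $\Omega(\varepsilon)$ of all labels is false, and $O(1/\varepsilon)$ hidden examples detect that.

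**Proof outline of Theorem 1.2.** Here the learner's queries are never sent to the prover. Instead, the verifier reveals each of its examples one bit at a time, as in a sum-check protocol.

Given a claimed model on a subcube, the prover supplies models on its two halves. The verifier must check that the two halves, taken together, have nearly the same correlations with $\mathcal C$ as their parent. All three functions are explicit, so the verifier can run the learner on their difference and answer every query itself. It then reveals the next bit and continues on that half.

A false claim about the correlation with some concept survives each step in expectation. After $n$ steps it has become a claim about a single value of $f$, which the verifier knows.

### 1.3 Related Work

Hiding known instances among queries appears in [BT06], and in PAC-verification it is due to [GRSY21]. Our Fourier protocol builds on the embedding of examples and the fourth-moment estimates in [GJK+24].

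Models, and their construction by boosting, come from the regularity lemma of [TTV09] and from agnostic boosting [KK09, Fel10]. They are a form of calibrated multiaccuracy [GHK+23]. Agnostic learning through the spectral norm is due to [GKK08].

The recursion in Section 5 follows sum-check [LFKN92] and the proof of proximity for Hamming weight in [RVW13]. Those protocols track one sum, whereas ours tracks a sum for every concept and uses the learner to compare them all. Gheorghiu [Ghe26] also telescopes correlation losses over restrictions, in order to construct learners.

Goldberg and Rothblum [GR22] convert query-based verifiers into sample-based ones for proofs of proximity. Chen, Kalai and Xi [CKX26] verify adaptive oracle computations that tolerate corrupted answers, using a verifier that makes queries. Bun, Desai and Ferreira Pinto [BDF26] relate PAC-verification to identity testing against bounded distinguishers, and certifying a model is a test of this kind. The lower bound of [MS23] concerns unknown distributions and does not apply here.

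### 1.4 Future Directions

- Does Theorem 1.2 extend to arbitrary improper learners? Our completeness proof needs the hypothesis class to be learnable.
- The general protocol uses $O(n)$ messages and calls the learner with accuracy $\Theta(\varepsilon/n)$. Can either dependence on $n$ be removed?

## 2 Preliminaries

Boolean functions take values in $\{\pm1\}$, and $0<\varepsilon,\delta\le1/2$. We write $\langle\varphi,\psi\rangle=\mathbf E_x[\varphi(x)\psi(x)]$ for uniform $x$. For Boolean $f$ and $g$, this gives $\mathrm{dist}(f,g)=(1-\langle f,g\rangle)/2$. The characters are $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$, and $\hat\varphi(\alpha)=\langle\varphi,\chi_\alpha\rangle$. We set $\mathrm{sgn}(0)=1$.

A task specifies a set of valid outputs for each $f$. A protocol solves it *with failure probability $\delta$* if the following hold for every $f$.

- **Completeness.** With the honest prover, which has membership queries, the verifier's output is valid with probability at least $1-\delta$.
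- **Soundness.** With any prover, even an unbounded one that knows $f$, the verifier accepts an invalid output with probability at most $\delta$.

In PAC-verification, the valid outputs are the circuits $g$ with $\mathrm{dist}(f,g)\le\mathrm{opt}(f,\mathcal C)+\varepsilon$. An *agnostic learner* finds such a circuit on its own with probability at least $2/3$.

Real-valued functions are sent as circuits with dyadic outputs. The verifier clips these outputs to $[-1,1]$ and rejects any message longer than the honest bound. All our subroutines take time polynomial in $\log(1/\beta)$ to reach failure probability $\beta$. We always choose $\beta$ small enough for a union bound over all calls.

**Fact 2.1 ([GL89, KM93]).** *Given query access to $\varphi:\{0,1\}^n\to[-2,2]$, one can compute a vector $(a_\alpha)$ with $\mathrm{poly}(1/\tau)$ nonzero entries in time $\mathrm{poly}(n,1/\tau,\log(1/\beta))$. With probability at least $1-\beta$, it satisfies $|a_\alpha-\hat\varphi(\alpha)|\le\tau$ for all $\alpha$.*

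## 3 General Tools for PAC-Verification

### 3.1 Models

**Definition 3.1.** A function $h:\{0,1\}^n\to[-1,1]$ is an *$\varepsilon$-model of $f$ for $\mathcal C$* if $|\langle f-h,c\rangle|\le\varepsilon$ for every $c\in\mathcal C\cup\{\mathrm{sgn}\,h\}$.

The next two lemmas are standard.

**Lemma 3.2.** *If $h$ is an $\varepsilon$-model of $f$ for $\mathcal C$, then $\mathrm{dist}(f,\mathrm{sgn}\,h)\le\mathrm{opt}(f,\mathcal C)+\varepsilon$.*

*Proof.* For every $c\in\mathcal C$,
$$\langle f,\mathrm{sgn}\,h\rangle\ge\mathbf E|h|-\varepsilon\ge\langle h,c\rangle-\varepsilon\ge\langle f,c\rangle-2\varepsilon.\qquad\square$$

**Lemma 3.3 (Boosting).** *Start with $h=0$. Repeatedly take a Boolean $g$ with $\langle f-h,g\rangle\ge\tau$, and replace $h$ by $h+\tau g$ clipped to $[-1,1]$. At most $\tau^{-2}$ such updates are possible.*

*Proof.* We have $\|f-h-\tau g\|_2^2\le\|f-h\|_2^2-\tau^2$. Clipping does not increase the distance to $f$, and initially $\|f-h\|_2^2=1$. $\square$

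We take $\tau$ to be a power of two. An update appends a circuit for $g$ and an adder to the circuit for $h$. When $g=\pm\mathrm{sgn}\,h$, the existing gates are reused. The circuit size therefore grows additively.

### 3.2 Delegating Labels

A *block* consists of a random seed $z$ and points $q_1(z),\dots,q_M(z)\in\{0,1\}^n$. We require that each point is uniform, and that $z$ can be sampled efficiently conditioned on $q_j(z)=x$, for any $j$ and $x$.

**Lemma 3.4 (Hiding).** *Let $N$ be a multiple of $m$. Using $m$ examples, the verifier can send $N$ independent seeds, receive a label for each of the $NM$ positions, and perform a check with the following properties. Correct labels always pass. For every prover and every $\lambda$,*
$$\Pr[\text{the check passes and more than a }\lambda\text{ fraction of the labels is wrong}]\le e^{-\lambda m}.$$

*Proof.* Divide the blocks into $m$ equal groups. In group $i$, choose a uniform block and a uniform position in it. Sample that block's seed conditioned on this position holding the $i$-th example. Sample all other seeds freely. The check compares the labels at the $m$ chosen positions with the known ones.

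For every choice of positions, the seeds are independent and correctly distributed. Hence the positions are independent of the seeds and of the prover's reply. Condition on the seeds and the reply, and let $\lambda_i$ be the fraction of wrong labels in group $i$. The check passes with probability $\prod_i(1-\lambda_i)\le\exp(-\sum_i\lambda_i)$. $\square$

## 4 An Optimal Interactive Goldreich–Levin Protocol

For $L\ge1$, let $\mathcal S(L,\varepsilon)$ be the class of Boolean functions $c$ for which some real function $p$ satisfies
$$\sum_\alpha|\hat p(\alpha)|\le L\qquad\text{and}\qquad\mathbf E|c-p|\le\varepsilon/8.$$

**Theorem 4.1.** *There is a two-message protocol that outputs an $\varepsilon$-model of $f$ for $\mathcal S(L,\varepsilon)$, with failure probability $\delta$, using $m=\lceil(8/\varepsilon)\ln(2/\delta)\rceil$ examples. Both parties run in time $\mathrm{poly}(n,L,1/\varepsilon,\log(1/\delta))$.*

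### 4.1 Certifying a Model

*Proof of Theorem 4.1.* Put $\theta=\varepsilon/(8L)$. Let $\tau$ be the largest power of two that is at most $\theta^2/48$, and let $r$ be the least integer with $2^r\ge1536/\theta^4$. Let $S=\mathrm{poly}(n,1/\tau)$ bound the description length of the honest model constructed below. Let $N$ be the least multiple of $m$ that is at least $K(S+\log(1/\delta))/\theta^2$, for a large absolute constant $K$.

A seed is a uniform pair $(A,b)\in\mathbb F_2^{n\times r}\times\mathbb F_2^n$, and its points are $Ay+b$ for $y\in\mathbb F_2^r$. To place $x$ at position $y$, choose $A$ uniformly and set $b=x+Ay$. We write $\widehat{\mathbf E}$ for the average over all positions $(j,y)$, evaluating functions on $\mathbb F_2^n$ at $A_jy+b_j$.

> **Protocol 1.**
>
> 1. The verifier sends $N$ seeds $(A_j,b_j)$, as in Lemma 3.4.
> 2. The prover sends labels $\tilde f_j(y)$ and a function $h$ described by at most $S$ bits.
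> 3. Let $\psi_j(y)=\tilde f_j(y)-h(A_jy+b_j)$. The verifier outputs $h$ if the hiding check passes and
> $$\frac1N\sum_{j=1}^N\max_{a\in\mathbb F_2^r}|\hat\psi_j(a)|\le\theta,\qquad \big|\widehat{\mathbf E}[\psi\cdot\mathrm{sgn}\,h]\big|\le\theta.\tag{1}$$
> Otherwise it rejects.

**Completeness.** The honest prover labels every point correctly and constructs $h$ without looking at the seeds. It estimates all Fourier coefficients of $f-h$ by Fact 2.1, and $\langle f-h,\mathrm{sgn}\,h\rangle$ by sampling, each to within $\tau$. If an estimate has absolute value at least $2\tau$, it performs the corresponding update from Lemma 3.3 and repeats.

When it stops, the function $\varphi=f-h$ satisfies
$$\max_\alpha|\hat\varphi(\alpha)|\le3\tau\le\theta^2/16,\qquad|\langle\varphi,\mathrm{sgn}\,h\rangle|\le3\tau\le\theta/2.$$
Since $|\varphi|\le2$, Parseval's identity gives $\sum_\alpha\hat\varphi(\alpha)^4\le\theta^4/64$.

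For a block $\psi(y)=\varphi(Ay+b)$, we have
$$\sum_a\hat\psi(a)^4=\mathbf E_{y_1,y_2,y_3}\big[\psi(y_1)\psi(y_2)\psi(y_3)\psi(y_1+y_2+y_3)\big].$$
Three distinct points of $\mathbb F_2^r$ are affinely independent. Their images are therefore independent and uniform, and the image of their sum is the sum of their images. The points $y_1,y_2,y_3$ fail to be distinct with probability at most $3\cdot2^{-r}$. Thus
$$\mathbf E_{A,b}\sum_a\hat\psi(a)^4\le\sum_\alpha\hat\varphi(\alpha)^4+16\cdot3\cdot2^{-r}\le\theta^4/16.$$
By Jensen's inequality, $\mathbf E\max_a|\hat\psi(a)|\le\theta/2$. The blocks are independent, so Hoeffding's inequality gives (1) except with probability $\delta/2$.

**Soundness.** For each description of an $h$ that is not an $\varepsilon$-model, fix in advance a witness $c\in\mathcal S(L,\varepsilon)\cup\{\mathrm{sgn}\,h\}$ with $|\langle f-h,c\rangle|>\varepsilon$. If $c\ne\mathrm{sgn}\,h$, also fix its approximator $p$, and note that $|c-p|\le2L$.

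By Hoeffding's inequality and a union bound over the at most $2^{S+1}$ descriptions, the following hold for all such $h$, except with probability $\delta/2$:
$$\big|\widehat{\mathbf E}[(f-h)c]-\langle f-h,c\rangle\big|\le\varepsilon/8,\qquad\widehat{\mathbf E}|c-p|\le\varepsilon/4.$$
By Lemma 3.4, except with a further probability $\delta/2$, the verifier accepts only if at most an $\varepsilon/8$ fraction of the labels is wrong.

Outside these two events, suppose that the verifier accepts an $h$ with witness $c$. Then
$$|\langle f-h,c\rangle|\le\varepsilon/8+\varepsilon/4+\big|\widehat{\mathbf E}[\psi c]\big|.$$
If $c=\mathrm{sgn}\,h$, the last term is at most $\theta$. Otherwise, since $\chi_\alpha(A_jy+b_j)=\chi_\alpha(b_j)\chi_{A_j^{\top}\alpha}(y)$,
$$\big|\widehat{\mathbf E}[\psi c]\big|\le2\,\widehat{\mathbf E}|c-p|+\sum_\alpha|\hat p(\alpha)|\cdot\frac1N\sum_j|\hat\psi_j(A_j^{\top}\alpha)|\le\frac\varepsilon2+L\theta=\frac{5\varepsilon}8.$$
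In both cases $|\langle f-h,c\rangle|\le\varepsilon$, which contradicts the choice of $c$. $\square$

### 4.2 Top Characters, Juntas and Decision Trees

*Proof of Theorem 1.1.* Apply Theorem 4.1 with $L=1$, error $\varepsilon/4$ and failure probability $\delta/2$. The verifier then applies Fact 2.1 to $h$ with accuracy $\varepsilon/4$. This gives $|a_\alpha-\hat f(\alpha)|\le\varepsilon/2$ for every $\alpha$. It outputs a set $\Lambda$ of $t$ indices with the largest $|a_\alpha|$, breaking ties arbitrarily. For $\alpha\notin\Lambda$ and $\alpha'\in\Lambda$,
$$|\hat f(\alpha)|\le|a_\alpha|+\varepsilon/2\le|a_{\alpha'}|+\varepsilon/2\le|\hat f(\alpha')|+\varepsilon.\qquad\square$$

*Proof of Corollary 1.4, items 1 and 2.* The sum $\sum_\alpha|\hat c(\alpha)|$ is at most $2^{k/2}$ for a $k$-junta, by Cauchy–Schwarz. It is at most $s$ for a decision tree with $s$ leaves [KM93]. Apply Theorem 4.1 and Lemma 3.2.

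To output a junta, start with an $\varepsilon/2$-model $h$. Apply Fact 2.1 to $h$ with accuracy $2^{-k/2}\varepsilon/2$, and put $p=\sum_{|\alpha|\le k}a_\alpha\chi_\alpha$. Every $k$-junta $c$ satisfies $|\langle h-p,c\rangle|\le\varepsilon/2$, and hence $|\langle f-p,c\rangle|\le\varepsilon$. A junta maximizing $\langle p,c\rangle$ therefore has error at most $\mathrm{opt}+\varepsilon$.

The best junta on a set $J$ of variables is $\mathrm{sgn}\sum_{\alpha\subseteq J}a_\alpha\chi_\alpha$. Since $p$ depends on only $\mathrm{poly}(2^k/\varepsilon)$ variables, there are $(2^k/\varepsilon)^{O(k)}$ sets $J$ to try. $\square$

## 5 From Adaptive Learners to PAC-Verification

For $u\in\{0,1\}^i$, write $\varphi|_u(y)=\varphi(u,y)$, and let $\mathcal C^i=\{c|_u:c\in\mathcal C,\ u\in\{0,1\}^i\}$. Closure under restrictions means that each member of $\mathcal C^i$ belongs to $\mathcal C$ when viewed as a function of $n$ variables that ignores the first $i$.

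An *$(a,b)$-learner for $\mathcal C$ using $\mathcal H$* makes membership queries to a Boolean $f$ and outputs a circuit for some $g\in\mathcal H$. Whenever $\max_{c\in\mathcal C}\langle f,c\rangle\ge a$, it achieves $\langle f,g\rangle\ge b$ with probability at least $2/3$. An agnostic learner with error $\xi$ is an $(a,a-2\xi)$-learner for every $a$.

**Theorem 5.1.** *Let $\mathcal C$ and $\mathcal H$ be closed under restrictions, and put $\eta=\varepsilon/(8n)$. Let $0<\gamma\le\eta$ and $0<\gamma'\le\gamma/32$. Suppose that*

- *$\mathcal C$ has an $(\eta,\gamma)$-learner using $\mathcal H$, and*
- *$\mathcal H$ has a $(\gamma/32,\gamma')$-learner using arbitrary circuits,*

*both running in time $T$. Then there is a protocol with $O(n)$ messages that outputs an $\varepsilon$-model of $f$ for $\mathcal C$, with failure probability $\delta$, using $m=\lceil(4/\varepsilon)\ln(2/\delta)\rceil$ examples. Both parties run in time $\mathrm{poly}(n,T,1/\gamma',\log(1/\delta))$.*

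### 5.1 Detecting Correlation on a Subcube

We first extend a learner to real-valued functions on subcubes.

**Lemma 5.2.** *Let $\mathcal C$ be closed under restrictions and have a time-$T$ $(a,b)$-learner using $\mathcal H$. Let $0<\nu<1$ and $2^n\ge48T/\nu^2$. There is an algorithm that, given $i$ and query access to $\varphi:\{0,1\}^{n-i}\to[-1,1]$, outputs some $g\in\mathcal H^i$ in time $\mathrm{poly}(n,T,1/\nu,\log(1/\beta))$. If $\max_{c\in\mathcal C^i}\langle\varphi,c\rangle\ge a+\nu$, then $\langle\varphi,g\rangle\ge b-4\nu$ with probability at least $1-\beta$. The algorithm does not need to know $a$ or $b$.*

*Proof.* Put $\Phi(w,y)=\varphi(y)$. Let $F$ be a random Boolean function with independent values and $\mathbf E F(x)=\Phi(x)$. Run the learner on $F$, sampling each value when it is first queried, and let $G$ be its output.

By closure, some fixed $c\in\mathcal C$ has $\langle\Phi,c\rangle\ge a+\nu$. The variance of $\langle F,c\rangle$ is at most $2^{-n}$. By Chebyshev's inequality, $\langle F,c\rangle\ge a$ except with probability $1/48$.

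Now condition on the learner's coins and the answers it received. The queried points contribute at most $2T/2^n\le\nu/2$ to $|\langle F-\Phi,G\rangle|$. The contribution of the other points has mean zero and variance at most $2^{-n}$. Hence $|\langle F-\Phi,G\rangle|\le\nu$ except with probability $1/12$. Altogether, $\langle\Phi,G\rangle\ge b-\nu$ with probability at least $2/3-1/48-1/12>1/2$.

For uniform $w\in\{0,1\}^i$, the variable $\langle\varphi,G|_w\rangle$ lies in $[-1,1]$ and has mean $\langle\Phi,G\rangle$. It is therefore at least $\langle\Phi,G\rangle-\nu$ with probability at least $\nu/2$. So one trial yields a candidate $G|_w$ with correlation at least $b-2\nu$ with probability at least $\nu/4$.

Run $O(\log(2/\beta)/\nu)$ independent trials, estimate the correlation of each candidate to within $\nu$, and return the best. $\square$

**Lemma 5.3.** *Let $\mathcal C$ be closed under restrictions and have a time-$T$ $(\eta,\gamma)$-learner using $\mathcal H$, where $0<\gamma\le\eta\le1$ and $2^n\ge48T(8/\gamma)^2$. There is an algorithm $\mathsf{Detect}_{\mathcal C}(\varphi,s)$, with query access to $\varphi:\{0,1\}^{n-i}\to[-1,1]$ and to a Boolean function $s$ on the same domain, that runs in time $\mathrm{poly}(n,T,1/\gamma,\log(1/\beta))$. With probability at least $1-\beta$, one of the following occurs.*

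1. *It returns some $g\in\pm(\mathcal H^i\cup\{s\})$ with $\langle\varphi,g\rangle>\gamma/8$.*
2. *It returns "none", and $|\langle\varphi,c\rangle|\le2\eta$ for all $c\in\mathcal C^i\cup\{s\}$.*

*Proof.* Apply Lemma 5.2 with $\nu=\gamma/8$ to $\varphi$ and to $-\varphi$, obtaining $g_+$ and $g_-$. Estimate the correlations of $\varphi$ with $g_+$, $g_-$ and $s$ to within $\gamma/8$. If an estimate exceeds $\gamma/4$ in absolute value, return that function multiplied by the sign of the estimate. Otherwise return "none".

A returned function satisfies item 1. If $|\langle\varphi,c\rangle|>2\eta$ for some $c\in\mathcal C^i\cup\{s\}$, then one of the three correlations is at least $\gamma/2$ in absolute value, so a function is returned. $\square$

### 5.2 The Protocol

*Proof of Theorem 5.1.* Suppose first that $2^n<48T(8/\gamma')^2$. The prover can then send a whole Boolean truth table $h$, which the verifier compares with its examples. If $\mathrm{dist}(f,h)>\varepsilon/2$, the comparison passes with probability at most $e^{-\varepsilon m/2}\le\delta$. Otherwise $h$ is an $\varepsilon$-model for every class.

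In the remaining case, Lemma 5.3 provides both $\mathsf{Detect}_{\mathcal C}$ and $\mathsf{Detect}_{\mathcal H}$.

> **Protocol 2.**
>
> 1. The prover sends $h:\{0,1\}^n\to[-1,1]$. Put $s=\mathrm{sgn}\,h$.
> 2. The parties run $m$ threads in parallel, one for each example $(x,f(x))$. Each thread starts with $h^{\varnothing}=h$. In round $i=0,\dots,n-1$, with $u=x_1\cdots x_i$:
>    - the prover sends $h^{u0},h^{u1}:\{0,1\}^{n-i-1}\to[-1,1]$;
>    - after receiving these functions in all threads, the verifier sends $x_{i+1}$.
> 3. For every round of every thread, the verifier forms
> $$D^u(b,y)=\tfrac12\big(h^{ub}(y)-h^u(b,y)\big)$$
> and runs $\mathsf{Detect}_{\mathcal C}(D^u,s|_u)$. It outputs $h$ if all calls return "none" and $h^x=f(x)$ in every thread. Otherwise it rejects.

For every function $g$ on $\{0,1\}^{n-i}$, the definition of $D^u$ gives
$$2\langle D^u,g\rangle=\langle f|_u-h^u,g\rangle-\frac12\sum_{b\in\{0,1\}}\langle f|_{ub}-h^{ub},g|_b\rangle.\tag{2}$$

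**Completeness.** For $|u|=n$, the honest prover sends $h^u=f(u)$. For $|u|<n$, it builds $h^u$ from scratch by Lemma 3.3, taking its updates from
$$\mathsf{Detect}_{\mathcal H}\big((f|_u-h^u)/2,\ s|_u\big).$$
At the root, $s$ denotes the sign of the current $h$. Each returned function has correlation greater than $\gamma'/4$ with $f|_u-h^u$, so there are $O(1/\gamma'^2)$ updates. When the answer is "none",
$$|\langle f|_u-h^u,g\rangle|\le\gamma/8\qquad\text{for all }g\in\mathcal H^{|u|}\cup\{s|_u\}.\tag{3}$$
The prover builds at most $2mn+1$ functions, each within the stated time bound.

If $g\in\mathcal H^i\cup\{s|_u\}$, then $g|_b\in\mathcal H^{i+1}\cup\{s|_{ub}\}$. By (2) and (3), every such $g$ has $|\langle D^u,g\rangle|\le\gamma/8$. This excludes item 1 of Lemma 5.3, so all the verifier's calls return "none".

**Soundness.** Fix a first message $h$ that is not an $\varepsilon$-model. Choose $c\in\pm(\mathcal C\cup\{s\})$ with $\langle f-h,c\rangle>\varepsilon$. Call a round of a thread *good* if $|\langle D^u,c|_u\rangle|\le2\eta$. If any round is not good, Lemma 5.3 shows that the verifier rejects except with probability $\delta/2$.

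It remains to bound the probability that all rounds are good and all final values are correct. For a thread whose prefix after $i$ rounds is $u$, define
$$W_i=1-\frac12\langle f|_u-h^u,c|_u\rangle+\frac{(n-i)\varepsilon}{4n}.$$
Then $W_i\ge0$ and $W_0\le1-\varepsilon/4$. Moreover, $W_n=1$ if $h^x=f(x)$.

Condition on the interaction up to and including the prover's message in round $i$. The verifier has sent only the first $i$ bits of each example, so the next $m$ bits are independent and uniform. If this round is good in a thread, then (2) gives
$$\mathbf E[W_{i+1}]=W_i+\langle D^u,c|_u\rangle-\frac{\varepsilon}{4n}\le W_i.$$

Let $Z_i$ be the product of $W_i$ over all threads if all rounds before $i$ were good in every thread, and let $Z_i=0$ otherwise. Whether round $i$ is good is determined before its bits are revealed. Independence of those bits therefore gives $\mathbf E Z_{i+1}\le\mathbf E Z_i$.

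If all rounds are good and all final values are correct, then $Z_n=1$. This has probability at most
$$\mathbf E Z_n\le(1-\varepsilon/4)^m\le\delta/2.\qquad\square$$

### 5.3 Consequences

*Proof of Theorem 1.2.* Item 2 implies item 1, since a learner can simulate both parties.

Conversely, put $\eta=\varepsilon/(16n)$, $\gamma=\eta/2$ and $\gamma'=\gamma/64$. The proper learner with error $\xi=\gamma/128$ is both an $(\eta,\gamma)$-learner and a $(\gamma/32,\gamma')$-learner. Theorem 5.1 with $\mathcal H=\mathcal C$ gives an $\varepsilon/2$-model $h$.

The verifier applies Lemma 5.2 to $h$ with $i=0$ and $\nu=\gamma'/8$. Taking $a=\max_{c\in\mathcal C}\langle h,c\rangle-\nu$ in the analysis, the output $g\in\mathcal C$ satisfies
$$\langle h,g\rangle\ge\max_{c\in\mathcal C}\langle h,c\rangle-2\xi-5\nu\ge\max_{c\in\mathcal C}\langle h,c\rangle-\varepsilon.$$
In the truth-table case $h$ is Boolean, and the verifier gets the same guarantee by running the learner on $h$ several times and keeping the best output. In either case $\langle f,g\rangle\ge\max_c\langle f,c\rangle-2\varepsilon$, so $\mathrm{dist}(f,g)\le\mathrm{opt}(f,\mathcal C)+\varepsilon$. $\square$

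*Proof of Corollary 1.4, item 3.* We use the following consequence of the quadratic Goldreich–Levin theorem of [ADGG26, Theorem 1.3]. If a Boolean $f$ has correlation at least $\eta$ with a quadratic phase $(-1)^{q(x)}$, then a quadratic phase with correlation at least $(\eta/2)^{O(1)}$ can be found with membership queries in time $\mathrm{poly}(n,1/\eta)$.

Quadratic phases are closed under restrictions. Apply Theorem 5.1 with both $\mathcal C$ and $\mathcal H$ equal to this class, and then apply Lemma 3.2. $\square$

## 6 PAC-Verification for $\mathsf{AC}^0[2]$

In this section we view function values as bits. Let $G_k^f(z)$ be the Nisan–Wigderson generator with output length $2^\ell$, built from the designs of [CIKK16] and applied to
$$(x_1,\dots,x_k,b_1,\dots,b_k)\mapsto\bigoplus_{i=1}^k b_if(x_i).$$
Each output bit is determined by $z$ and by the values of $f$ at $k$ points. Each of these points is the restriction of the uniform seed $z$ to $n$ fixed coordinates. The $k2^\ell$ points therefore form a block in the sense of Section 3.2.

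We use the following results of [CIKK16, CIKK17], which are collected in [GJK+24, Sections 5.1–5.2].

**Fact 6.1.** *Let $\mathcal C$ be $\mathsf{AC}^0[2]$ with a fixed depth and polynomial size bound. There are a constant $K\ge1$, a parameter $\ell=\mathrm{polylog}(n/\varepsilon)$, and a set $R\subseteq\{0,1\}^{2^\ell}$ of density at least $1/2$, decidable in time $2^{O(\ell)}$, such that the following hold for all $k\le16K\ell/\varepsilon$.*

1. *For every $c\in\mathcal C$ and every $z$, no string within relative distance $\ell^{-3}$ of $G_k^c(z)$ lies in $R$.*
2. *If $\Pr_z[G_k^f(z)\in R]\le0.3$, then a circuit within distance $K\ell/k$ of $f$ can be found with membership queries, with probability $1-\beta$, in time $\mathrm{poly}(n,k,2^\ell,\log(1/\beta))$.*

Item 1 is the tolerant natural property. Item 2 is Nisan–Wigderson reconstruction, followed by Goldreich–Levin and direct-product decoding.

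*Proof of Theorem 1.5.* Let $k^*$ be the least power of two that is at least $8K\ell/\varepsilon$. For powers of two $k\le k^*$, put
$$p_k=\Pr_z[G_k^f(z)\in R],\qquad e_k=\frac{2K\ell}k\ge\frac\varepsilon8,\qquad\lambda_k=\frac1{8\ell^3k}.$$

> **Protocol 3.**
>
> 1. The prover sends a power of two $k\le k^*$ and a circuit $g$. The verifier checks that $g$ has empirical error at most $1.5e_k$ on $O(\log(1/\delta)/\varepsilon)$ examples.
> 2. If $k<k^*$, the parties apply Lemma 3.4 to the blocks of $G_k$, with $N=m=O(\log(1/\delta)/\lambda_k)$ and fresh examples. The verifier also checks that at least $N/4$ of the generator outputs, computed from the prover's labels, lie in $R$.
> 3. The verifier outputs $g$ if all checks pass, and rejects otherwise.

The total number of examples is $O(\ell^4\log(1/\delta)/\varepsilon)$.

**Completeness.** The prover estimates each $p_k$ to within $0.01$. It chooses the least $k<k^*$ whose estimate is at least $0.29$, or $k^*$ if there is none. If $k>1$, then $p_{k/2}\le0.3$, and Fact 6.1 supplies a circuit $g$ with error at most $e_k$. If $k=1$, every $g$ has error at most $e_k$. Finally, $p_k\ge0.28$ whenever $k<k^*$. By Chernoff bounds, all checks pass except with probability $\delta$.

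**Soundness.** By a Chernoff bound, we may assume that $\mathrm{dist}(f,g)\le2e_k$. If $k=k^*$, this is at most $\varepsilon$. If $\mathrm{opt}\ge\lambda_k/4$, it is at most $128K\ell^4\cdot\mathrm{opt}$. In both cases $g$ is valid with $\kappa=128K\ell^4$.

Otherwise, fix $c\in\mathcal C$ with $\mathrm{dist}(f,c)<\lambda_k/4$. The fraction of positions at which $f\ne c$ is an average of $N$ independent $[0,1]$-valued variables. It is at most $\lambda_k/2$ except with probability $e^{-\Omega(\lambda_kN)}$.

If the output of a block lies in $R$, then more than an $\ell^{-3}$ fraction of its bits differ from those of $G_k^c(z)$. More than a $1/(\ell^3k)=8\lambda_k$ fraction of that block's labels must then differ from $c$. Acceptance thus requires more than a $2\lambda_k$ fraction of all labels to differ from $c$, and so more than a $\lambda_k$ fraction to differ from $f$. By Lemma 3.4, this goes undetected with probability at most $e^{-\lambda_km}$. The error probabilities sum to at most $\delta$ when the constants in the protocol are large enough. $\square$

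## 7 Limits of PAC-Verification

### 7.1 Examples and Messages

**Proposition 7.1.** *Let $\varepsilon\le1/16$ and $\delta\le1/10$, and let $n$ be sufficiently large in terms of $\varepsilon$ and $\delta$. Each of the following tasks requires $\Omega(\log(1/\delta)/\varepsilon)$ examples, regardless of running time and communication.*

1. *Finding an $\varepsilon$-top set of size $t$, for any $1\le t\le2^{n-1}$.*
2. *PAC-verifying a class that contains both constant functions, with hypotheses described by at most $2^{n/2}$ bits.*

*Proof.* Let $\mathcal G$ consist of the characters, the constants and the allowed hypotheses. By Hoeffding's inequality and a union bound, some Boolean $f_0$ has $|\langle f_0,g\rangle|\le\varepsilon$ for all $g\in\mathcal G$.

Run the protocol honestly on $f_0$, with $m$ examples. By averaging, there is a function $\chi$ for which the following event $E$ has probability at least $1/4$.

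- In the first task, $\chi$ is a character, and the verifier outputs a set that omits it.
- In the second task, $\chi$ is a constant, and the verifier outputs some $g$ with $\langle g,\chi\rangle\le0$.

Choose a set $X$ containing each point independently with probability $8\varepsilon$. Let $f_1$ equal $\chi$ on $X$ and $f_0$ elsewhere. For large $n$, except with probability $\delta$,
$$\big|\langle f_1,g\rangle-(1-8\varepsilon)\langle f_0,g\rangle-8\varepsilon\langle\chi,g\rangle\big|\le\varepsilon\qquad\text{for all }g\in\mathcal G.$$
Then $\langle f_1,\chi\rangle\ge6\varepsilon$. In the first task, all other Fourier coefficients of $f_1$ are at most $2\varepsilon$ in absolute value. In the second, every output in $E$ has correlation at most $2\varepsilon$ with $f_1$. Either way, the outputs in $E$ are invalid for $f_1$.

On input $f_1$, let the prover behave as the honest prover for $f_0$. The execution is unchanged if $X$ contains no example. Soundness therefore gives $\frac14(1-8\varepsilon)^m-\delta\le\delta$. Hence $m\ge\ln(1/(8\delta))/(16\varepsilon)$. $\square$

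**Proposition 7.2.** *Let $t\le2^{n/4}$ and $\delta\le1/10$, and let $n$ be large. A protocol for finding an $\varepsilon$-top set of size $t$ that consists of one message of at most $2^{n/2}$ bits needs more than $n/2$ examples.*

*Proof.* Suppose that $m\le n/2$. Let $f$ be uniformly random, and let $\sigma$ be the honest message. The values of $f$ are independent, and each point is sampled with the same probability, which is at most $m2^{-n}$. By Shearer's inequality, the mutual information between $\sigma$ and the labels, given the sampled points, is at most $m2^{-n}H(\sigma)=o(1)$. By Pinsker's inequality, the verifier still accepts with probability $0.9-o(1)$ if the labels are uniform and independent of $\sigma$.

The sampled points are linearly independent with probability $1-o(1)$. Up to statistical distance $o(1)$, this is therefore the verifier's view when the input is a random character $\chi_\alpha$ and the prover sends $\sigma$ for an unrelated $f$. Given that view, $\alpha$ is uniform over at least $2^{n/2}$ values. So with probability $0.9-o(1)$ the verifier outputs a set that omits $\alpha$, contradicting soundness. $\square$

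### 7.2 Classes That Are Not Closed Under Restrictions

*Proof of Theorem 1.3.* At odd lengths, the class consists of the two constants. For even $n$, put $Q=2^{n/2}$ and enumerate $\mathbb F_Q$ as $z_1,\dots,z_Q$. The oracle provides forward access to a bijection $\pi:\mathbb F_Q^2\to\{0,1\}^n$, together with two maps $\mathsf{Dec}$ and $\mathsf{Eval}$. Each even length has one of two types.

- At an *empty* length, the class consists of the constants, and both maps always return $\bot$.
- At a *planted* length, the class also contains a function $c$, which has a key $\sigma\in\{0,1\}^n$. We set $\mathsf{Eval}(\sigma,x)=c(x)$, and other keys give $\bot$. For $a,b\in\mathbb F_Q^2$ with $b\ne0$, and $w\in\{\pm1\}^q$ with $1\le q\le Q$, the call $\mathsf{Dec}(a,b,w)$ returns $\sigma$ if
$$\sum_{j\le q}w_j\,c(\pi(a+z_jb))\ge n\sqrt q,$$
and returns $\bot$ otherwise.

**The learner.** Put $q=\lceil100n^2/\varepsilon^2\rceil$. If $q>Q$, there is time to try every key. Otherwise, choose $a$ and $b\ne0$ uniformly, query $w_j=f(\pi(a+z_jb))$ for $j\le q$, and call $\mathsf{Dec}(a,b,w)$.

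Any two queries form a uniform pair of distinct points, so the sum above has variance at most $q$. If $\langle f,c\rangle\ge\varepsilon$, Chebyshev's inequality shows that the key is returned with probability at least $24/25$. If $\langle f,c\rangle<\varepsilon$, one of the constants already has correlation within $\varepsilon$ of the best. The learner compares its at most three candidates on fresh uniform queries.

**Defeating one protocol.** Fix two machines running in time $T=2^{n/10}$, a large even $n$, and the oracle at all other lengths. We find a setting of length $n$ on which the protocol fails. We may assume that completeness holds for every empty setting, since otherwise we are done.

Choose $\pi$, $c$ and $\sigma$ uniformly, take $f=c$, and draw $T$ examples in advance. Call a membership query of the prover *spoiled* if, when it is first asked, its preimage under $\pi$ is collinear with the preimages of two distinct earlier queries. Consider three experiments. Each ends by evaluating the output circuit $g$, if there is one, at a fresh uniform point $x^*$.

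- In Experiment 0, the oracle is empty and the prover is honest.
- In Experiment 1, the oracle is empty, and the prover's spoiled queries are answered by an independent random function.
- Experiment 2 is Experiment 1 with the oracle planted with $(c,\sigma)$.

Experiment 2 is an execution with an unbounded cheating prover, on an input with $\mathrm{opt}=0$.

Let $B$ be the event that the preimage of an example is collinear with the preimages of two other distinct points among the examples and membership queries. In Experiment 0, the run depends on $\pi$ only through at most $3T$ forward calls. The probability that one of these returns an example is $O(T^2/2^n)$. If none does, then given the run and any two other preimages, the preimage of an example is uniform over at least $2^{n-1}$ points. A line has $Q$ points, so $\Pr[B]=O(T^3/Q)=o(1)$.

Until $B$ occurs, no spoiled query is an example. Each new spoiled query then receives a fresh uniform sign in both Experiments 0 and 1. The two runs can thus be coupled to agree outside $B$. In Experiment 1, therefore, $\Pr[B]=o(1)$ and the verifier accepts with probability at least $0.9-o(1)$.

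Condition on $\pi$ and on a run of Experiment 1 in which $B$ does not occur. The key is uniform. The function $c$ is uniform outside the examples and the unspoiled queries, and each line contains the preimages of at most two points of each kind. Under the planted oracle, each call to $\mathsf{Dec}$ would therefore return the key with probability at most $e^{-(n-4)^2/2}$. Each call to $\mathsf{Eval}$ would use the correct key with probability $2^{-n}$. Hence Experiments 1 and 2 agree except with probability $o(1)$.

Under the same conditioning, $c(x^*)$ is a uniform sign unless $x^*$ is an example or a query, which has probability $o(1)$. In Experiment 2 we conclude that
$$\Pr[\text{the verifier outputs }g\text{ and }g(x^*)\ne f(x^*)]\ge0.45-o(1).$$
If soundness held for every planted setting, this probability would be at most $\delta+\varepsilon=0.2$. So some planted setting defeats the protocol.

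**Defeating all protocols.** Enumerate the pairs of clocked machines. Defeat the $j$-th pair at a length $n_j$ larger than every length that the earlier pairs can query at their stages. Leave all other lengths empty, with a fixed bijection. $\square$

## References

- **[ADGG26]** S. Arunachalam, A. Dutt, S. Grewal, A. Gupte. Marton's conjecture in polynomial time. arXiv:2609.20771.
- **[BDF26]** M. Bun, R. Desai, R. Ferreira Pinto Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645.
- **[BT06]** A. Bogdanov, L. Trevisan. On worst-case to average-case reductions for NP problems. *SIAM J. Comput.*, 2006.
- **[CIKK16]** M. Carmosino, R. Impagliazzo, V. Kabanets, A. Kolokolova. Learning algorithms from natural proofs. CCC 2016.
- **[CIKK17]** M. Carmosino, R. Impagliazzo, V. Kabanets, A. Kolokolova. Agnostic learning from tolerant natural proofs. APPROX/RANDOM 2017.
- **[CKX26]** L. Chen, Y. T. Kalai, Z. Xi. How to avoid debate: scalable AI safety via doubly-efficient interactive proofs. arXiv:2607.03561.
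- **[Fel10]** V. Feldman. Distribution-specific agnostic boosting. ICS 2010.
- **[Ghe26]** A. Gheorghiu. Efficient agnostic learning of DNFs with queries. arXiv:2612.45248.
- **[GHK+23]** P. Gopalan, L. Hu, M. P. Kim, O. Reingold, U. Wieder. Loss minimization through the lens of outcome indistinguishability. ITCS 2023.
- **[GJK+24]** T. Gur, M. M. Jahanara, M. M. Khodabandeh, N. Rajgopal, B. Salamatian, I. Shinkar. On the power of interactive proofs for learning. STOC 2024; arXiv:2404.08158.
- **[GKK08]** P. Gopalan, A. T. Kalai, A. Klivans. Agnostically learning decision trees. STOC 2008.
- **[GL89]** O. Goldreich, L. Levin. A hard-core predicate for all one-way functions. STOC 1989.
- **[GR22]** G. Goldberg, G. Rothblum. Sample-based proofs of proximity. ITCS 2022.
- **[GRSY21]** S. Goldwasser, G. Rothblum, J. Shafer, A. Yehudayoff. Interactive proofs for verifying machine learning. ITCS 2021.
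- **[KK09]** A. T. Kalai, V. Kanade. Potential-based agnostic boosting. NIPS 2009.
- **[KM93]** E. Kushilevitz, Y. Mansour. Learning decision trees using the Fourier spectrum. *SIAM J. Comput.*, 1993.
- **[LFKN92]** C. Lund, L. Fortnow, H. Karloff, N. Nisan. Algebraic methods for interactive proof systems. *J. ACM*, 1992.
- **[MS23]** S. Mutreja, J. Shafer. PAC verification of statistical algorithms. COLT 2023.
- **[RVW13]** G. Rothblum, S. Vadhan, A. Wigderson. Interactive proofs of proximity: delegating computation in sublinear time. STOC 2013.
- **[TTV09]** L. Trevisan, M. Tulsiani, S. Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. CCC 2009.
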